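# Power boundedness of generalized Foguel–Hankel operators from the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalmoukis and Marano proved that $\Gamma_{f,\varphi}$ is power bounded whenever $f'$ is a Bloch function and $\varphi$ is a holomorphic self-map of the disc. We prove this using only polar coordinates, Cauchy–Schwarz and the Schwarz lemma, and obtain an explicit bound. We also give short proofs of their other two theorems, extending one of them to finite Blaschke products.

## 1. Statement and previous work

Let $H^2$ be the Hardy space of the unit disc $\mathbb D$, and let $m$ be area measure with $m(\mathbb D)=1$. Write $\tilde v(z)=\overline{v(\bar z)}$. For a holomorphic function $f=\sum_{k\ge0}a_kz^k$ on $\mathbb D$, let $X$ be the Hankel matrix
$$\langle Xz^j,z^k\rangle=a_{j+k}\qquad(j,k\ge0).$$
This is the operator $JH_f$ of [1]. If $X$ is bounded on $H^2$ and $\varphi:\mathbb D\to\mathbb D$ is holomorphic, put
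$$\Gamma=\Gamma_{f,\varphi}=\begin{bmatrix}A&X\\0&B\end{bmatrix},\qquad A=M_{\tilde\varphi}^*,\quad B=M_\varphi ,$$
where $M_g$ is multiplication by $g$. Both $A$ and $B$ are contractions. The function $f'$ is *Bloch* if $(1-|z|^2)f''(z)$ is bounded on $\mathbb D$.

The following is the main theorem of [1] (Theorem 2 there), with an explicit constant added.

**Theorem A.** *Let $f'$ be Bloch and let $\varphi:\mathbb D\to\mathbb D$ be holomorphic. Put $F=(z^2f)''$. Then $K=\sup_{\mathbb D}(1-|z|^2)|F(z)|$ is finite, $X$ is bounded, and*
$$\|\Gamma_{f,\varphi}^{\,n}\|\le 1+2K\,\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\qquad(n\ge1).$$

**Previous results.** For $\varphi(z)=z$, Peller [3] proved that $\Gamma$ is power bounded if and only if $f'$ is Bloch. Sufficiency for general $\varphi$ is due to Chalmoukis and Marano [1]. Theirs is the only proof of the general case that I know, though I have not been able to search the later literature.

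Their proof starts from Nehari's theorem and a second-order Littlewood–Paley formula, which produce four integrals. These are estimated using Carleson's embedding theorem, Luecking's embedding theorem for first and second derivatives, a higher-order Schwarz–Pick inequality, and two lemmas on Carleson boxes.

**What is new.** We write the Hankel form as an area integral in which only the symbol $f$ is differentiated. The powers of $\varphi$ then enter only through their modulus, and the theorem reduces to $\int_0^1nx^{n-1}\,dx=1$. None of the tools just listed is used, nor is Peller's theorem or any lemma of [1]. The resulting bound has the optimal order as $|\varphi(0)|\to1$.

The area formula itself is a form of the classical representation of Bloch functions as Bergman projections of bounded functions (see [4, Chapter 5]). We verify it directly.

## 2. Proof of Theorem A

**Step 1: $X$ is the moment matrix of a bounded function.** Integration along radii passes the bound $O((1-|z|)^{-1})$ from $f''$ to $f'$ and $f$, and hence to $F=z^2f''+4zf'+2f$. So $K<\infty$, and
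$$b(z)=(1-|z|^2)F(\bar z)$$
satisfies $|b|\le K$. Since $F=\sum(k+1)(k+2)a_kz^k$, polar coordinates give
$$\int_{\mathbb D}z^k\,b\,dm=(k+1)(k+2)\,a_k\int_0^1r^{2k}(1-r^2)\,2r\,dr=a_k .$$
Therefore, for polynomials $u,v$,
$$\langle Xu,v\rangle=\int_{\mathbb D}u\,\tilde v\,b\,dm. \tag{1}$$
By Cauchy–Schwarz, for all $u,v\in H^2$ and $0\le r<1$,
$$\frac1{2\pi}\int_0^{2\pi}|(u\tilde v)(re^{i\theta})|\,d\theta\le\|u\|\,\|v\|. \tag{2}$$
Thus the right side of (1) is a bounded form on $H^2$. Hence $X$ is bounded and (1) holds for all $u,v\in H^2$.

**Step 2: the powers of $\Gamma$.** Whenever $X$ is bounded, $AX=XB$, because both operators have matrix entries $\sum_l\hat\varphi(l)\,a_{j+k+l}$. Induction gives the formula, also used in [1],
$$\Gamma^n=\begin{bmatrix}A^n&nXB^{n-1}\\0&B^n\end{bmatrix}. \tag{3}$$
In particular, $\|\Gamma^n\|\le1+n\|XB^{n-1}\|$.

**Step 3: the estimate.** Let $\alpha=|\varphi(0)|$. The Schwarz lemma, applied after a disc automorphism sending $\varphi(0)$ to $0$, gives the standard bound
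$$|\varphi(z)|\le\rho(|z|),\qquad\text{where}\quad\rho(r)=\frac{\alpha+r}{1+\alpha r},\quad \rho'(r)=\frac{1-\alpha^2}{(1+\alpha r)^2}\ge\frac{1-\alpha}{1+\alpha}. \tag{4}$$
For unit vectors $u,v\in H^2$, (1), (2) and (4) yield
$$
\begin{aligned}
n|\langle XB^{n-1}u,v\rangle|
&\le K\int_{\mathbb D}n|\varphi|^{n-1}|u\tilde v|\,dm
\le 2K\int_0^1n\rho^{n-1}\,dr\\
&\le 2K\,\frac{1+\alpha}{1-\alpha}\int_0^1(\rho^n)'\,dr
\le 2K\,\frac{1+\alpha}{1-\alpha}.
\end{aligned}
$$
Together with Step 2, this proves the theorem. ∎

**Sharpness.** Take $f=1$, so that $\|X\|=1$ and $K=2$. Take $\varphi\equiv\alpha=1-1/n$ with $n\ge2$. By (3),
$$\|\Gamma^n\|\ge n\alpha^{n-1}\ge \frac1{e(1-\alpha)}.$$
So the order $(1-|\varphi(0)|)^{-1}$ cannot be improved.

## 3. The other two theorems of [1]

This section is not needed for Theorem A. Throughout it, $X$ is bounded.

The *Kreiss condition* says that $\|(\lambda-\Gamma)^{-1}\|\le C/(|\lambda|-1)$ for all $|\lambda|>1$. Power boundedness implies it, by the Neumann series. The upper right entry of $(\lambda-\Gamma)^{-1}$ is
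$$(\lambda-A)^{-1}X(\lambda-B)^{-1}=X(\lambda-B)^{-2},$$
so the Kreiss condition implies
$$\|X(\lambda-B)^{-2}\|\le\frac{C}{|\lambda|-1}\qquad(|\lambda|>1). \tag{5}$$

### The Hilbert matrix

**Theorem B** ([1, Theorem 3]). *Let $a_k=1/(k+1)$ and let $\varphi:\mathbb D\to\mathbb D$ be holomorphic. The following are equivalent:*

- (i) *$\Gamma$ is similar to a contraction;*
- (ii) *$\Gamma$ satisfies the Kreiss condition;*
- (iii) $\limsup_{t\to1^-}|\varphi(t)|<1$.

The proof in [1] uses Paulsen's similarity theorem and a normal families argument. We replace the first by a renorming due to Holbrook [2], given in full. We replace the second by the familiar use of reproducing kernels as approximate eigenvectors.

*Proof.* For polynomials $u,v$ we have
$$\langle Xu,v\rangle=\int_0^1u(s)\overline{v(s)}\,ds. \tag{6}$$
Hilbert's inequality $\|X\|\le\pi$ and Fatou's lemma give $\int_0^1|u|^2\,ds\le\pi\|u\|^2$ for all $u\in H^2$. So (6) extends to $H^2$.

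(i)⇒(ii). An operator similar to a contraction is power bounded.

(ii)⇒(iii). Suppose (iii) fails. Then $\varphi(t)\to\zeta$ along some sequence $t\to1^-$, with $|\zeta|=1$. The unit vectors $e_t=\sqrt{1-t^2}/(1-tz)$ satisfy $\langle Be_t,e_t\rangle=\varphi(t)$. Along the sequence, therefore,
$$\|(B-\zeta)e_t\|^2\le2-2\operatorname{Re}\bigl(\bar\zeta\varphi(t)\bigr)\to0 .$$
For fixed $|\lambda|>1$, the operator $(\lambda-B)^{-2}-(\lambda-\zeta)^{-2}$ is a bounded operator times $B-\zeta$, so its values at $e_t$ also tend to $0$. By (6), $\|Xe_t\|\ge\langle Xe_t,e_t\rangle=1+t\ge1$. Hence
$$\|X(\lambda-B)^{-2}\|\ge|\lambda-\zeta|^{-2}.$$
This contradicts (5) for $\lambda=(1+\varepsilon)\zeta$ with $\varepsilon>0$ small.

(iii)⇒(i). By continuity, $c=\sup_{[0,1)}|\varphi|<1$. Let $D=A\oplus B$, a contraction. By (3) and (6), $\|\Gamma^n-D^n\|\le\pi nc^{n-1}$ for $n\ge1$, so
$$M^2=\sum_{n\ge0}\|\Gamma^n-D^n\|^2<\infty.$$
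On $H^2\oplus H^2$ define
$$N(x)^2=\inf\Big\{\Big\|\sum D^nx_n\Big\|^2+\sum\|x_n\|^2\ :\ x=\sum\Gamma^nx_n\Big\},$$
where $(x_n)_{n\ge0}$ ranges over finitely supported sequences. As a quotient of an inner product norm, $N$ is a seminorm satisfying the parallelogram law.

The sequence $(x,0,0,\dots)$ gives $N(x)^2\le2\|x\|^2$. Conversely, every representation of $x$ satisfies
$$\|x\|\le\Big\|\sum D^nx_n\Big\|+M\Big(\sum\|x_n\|^2\Big)^{1/2},$$
so $\|x\|^2\le(1+M^2)N(x)^2$. Thus $N$ is an equivalent Hilbert norm.

If $(x_0,x_1,\dots)$ represents $x$, then $(0,x_0,x_1,\dots)$ represents $\Gamma x$. Since $\|D\|\le1$, it follows that $N(\Gamma x)\le N(x)$. This proves (i). ∎

### Necessity of the Bloch condition

For $\varphi(z)=z$, the next result is [1, Theorem 1] combined with Peller's theorem. For finite Blaschke products, the necessity of the Bloch condition for power boundedness is conjectured in [1, Section 3.2]. We follow the idea of the proof of [1, Theorem 1], with a different test function.

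**Theorem C.** *Let $X$ be bounded and let $\varphi$ be a nonconstant finite Blaschke product. Then the Kreiss condition for $\Gamma$, power boundedness of $\Gamma$, and the Bloch condition on $f'$ are equivalent.*

*Proof.* By Theorem A, it suffices to show that (5) forces $f'$ to be Bloch. For all $w\in\mathbb D$ sufficiently near the circle we have $|\varphi(w)|\ge1/2$. For such $w$, put
$$\lambda=1/\overline{\varphi(w)},\qquad u(z)=\frac{\lambda-\varphi(z)}{(1-\bar wz)^2}.$$
When $|z|=1$ we have $|\varphi(z)|=1$, so
$$|\lambda-\varphi(z)|=|\lambda|\,|\varphi(z)-\varphi(w)|\le2\|\varphi'\|_\infty|z-w|=2\|\varphi'\|_\infty|1-\bar wz|.$$
Hence $\|u\|^2\le4\|\varphi'\|_\infty^2/(1-|w|^2)$. Also, by (4),
$$|\lambda|-1\ge1-|\varphi(w)|\ge\frac{1-\alpha}{1+\alpha}(1-|w|).$$

For $g,h$ holomorphic near $\overline{\mathbb D}$, the definition of $X$ gives $\langle Xg,\tilde h\rangle=\sum_k a_k\,\widehat{gh}(k)$. Put $G=z^3f$. Since $(\lambda-\varphi)^{-2}u^2=(1-\bar wz)^{-4}$,
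$$\langle X(\lambda-B)^{-2}u,\tilde u\rangle=\sum_{k\ge0}\binom{k+3}{3}a_k\bar w^k=\tfrac16\,G'''(\bar w).$$
Now (5) and the two estimates above give $G'''(z)=O((1-|z|)^{-2})$. Integration along radii shows that $G''$, $G'$ and $G$ are $O((1-|z|)^{-1})$. The same bound then holds near the circle for $f''=(z^{-3}G)''$, so $f'$ is Bloch. ∎

## References

[1] N. Chalmoukis and G. Marano, *Generalized Foguel-Hankel operators*, arXiv preprint, January 2026.

[2] J. A. R. Holbrook, *Operators similar to contractions*, Acta Sci. Math. (Szeged) **34** (1973), 163–168.

[3] V. V. Peller, *Estimates of functions of power bounded operators on Hilbert spaces*, J. Operator Theory **7** (1982), 341–372.

[4] K. Zhu, *Operator Theory in Function Spaces*, Marcel Dekker, New York, 1990.
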